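# The sharp Bishop–Phelps–Bollobás theorem for uniformly non-square spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let α be the parameter of uniform non-squareness of a Banach space X. We prove that its Bishop–Phelps–Bollobás modulus satisfies $\Phi_X(\delta)\le\sqrt{(1+(1-\alpha)^2)\delta}$ for $\delta\le1$. The bound is attained for every value of α possible in dimension at least two and every $\delta\le1/2$. We derive it from a sharp bound in terms of the radial projection constant, which is the optimal constant for a generic equivalent norm on any real space of dimension at least two. We also characterize the limits of spaces with maximal modulus. Finally, we give a space whose moduli are strictly smaller than those of its dual.

## 1. Known and new results

All spaces are non-zero and real. A complex space is treated as its underlying real space, which does not change the moduli. Put
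$$\Pi(X)=\{(y,y^*)\in S_X\times S_{X^*}:y^*(y)=1\},\qquad D(x,f)=\inf_{(y,y^*)\in\Pi(X)}\max\{\|x-y\|,\|f-y^*\|\}.$$
For $0<\delta<2$, the modulus $\Phi_X(\delta)$ is the supremum of $D(x,f)$ over $(x,f)\in B_X\times B_{X^*}$ with $f(x)>1-\delta$. The spherical modulus $\Phi_X^S(\delta)\le\Phi_X(\delta)$ is the same supremum over $S_X\times S_{X^*}$. The parameter of uniform non-squareness is
$$\alpha(X)=2-\sup_{u,v\in B_X}\tfrac12\big(\|u+v\|+\|u-v\|\big).$$
The space is *uniformly non-square* if $\alpha(X)>0$. If $\dim X\ge2$, then $\alpha(X)\le2-\sqrt2$ (see [2, §3]).

### Previous results

Chica, Kadets, Martín, Moreno-Pulido and Rambla-Barreno [1] proved that
$$\Phi_X(\delta)\le\sqrt{2\delta}\tag{1}$$
for every $X$. They showed that the inequality is strict if $X$ is uniformly non-square and $\delta<1/2$ (Theorems 5.8 and 5.9), and that the converse fails (Theorem 6.1). They also proved $\Phi_X\le\Phi_{X^*}$ and $\Phi^S_X\le\Phi^S_{X^*}$ (Proposition 3.6), and asked whether these inequalities can be strict.

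Chica, Kadets, Martín and Merí [3] extended the strict inequality in (1) to all $\delta\in(0,2)$. The best estimate in terms of α known to us is due to Chica, Kadets, Martín, Merí and Soloviova [2, Theorem 3.3]. If $0<\alpha_0<\alpha(X)$, then
$$\Phi^S_X(\delta)\le\sqrt{2\delta}\,\sqrt{1-\alpha_0/3}\qquad\big(0<\delta<\tfrac12-\tfrac{\alpha_0}6\big).\tag{2}$$

### New results

Let $\varphi(\delta)=\delta$ for $\delta\le1$, and $\varphi(\delta)=1+\sqrt{\delta-1}$ for $\delta>1$. Then $\varphi=\Phi_{\mathbb R}$ [1, Example 4.1], and $\delta\le\varphi(\delta)<\sqrt{2\delta}$ on $(0,2)$.

**Theorem A.** *Let $\alpha=\alpha(X)$ and $r=1-\alpha$. Then*
$$\Phi_X(\delta)\le\sqrt{(1+r^2)\delta}=\sqrt{2\delta}\,\sqrt{1-\alpha+\alpha^2/2}\qquad(0<\delta\le1).$$
*For all $\delta\in(0,2)$ we have $\Phi_X(\delta)\le\max\{\sqrt{(1+r^2)\delta},\varphi(\delta)\}$.*

*Conversely, for every $\alpha\in[0,2-\sqrt2]$ and $r=1-\alpha$, there is a normed plane $O_r$ with $\alpha(O_r)=\alpha$ and*
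$$\Phi^S_{O_r}(\delta)=\Phi_{O_r}(\delta)=\sqrt{(1+r^2)\delta}\qquad\text{for }\delta\le\frac{4r^2}{1+r^2}.$$
*This range always contains $(0,1/2]$.*

Thus Theorem A strictly improves (2) for every $\alpha>0$, applies to the larger modulus, and is best possible throughout the range of (2).

The proof uses the constant
$$\kappa(X)=\sup_{(y,y^*)\in\Pi(X)}\|I-y^*\otimes y\|\in[1,2],\qquad (y^*\otimes y)z=y^*(z)y,$$
with the convention $\kappa(\mathbb R)=1$. This is the classical Lipschitz constant of the radial projection onto $B_X$ (see [4, 5, 6]), although we use only the displayed formula. Thele [4] proved that it is less than 2 exactly when $X$ is uniformly non-square.

**Theorem B.** *For every $X$ and every $\delta\in(0,2)$,*
$$\Phi_X(\delta)\le\max\{\sqrt{\kappa(X)\delta},\varphi(\delta)\},\qquad \Phi^S_X(\delta)\le\max\{\sqrt{\kappa(X)\delta},\delta\}.$$
*For each $k\in[1,2]$ there is a plane $H_k$ with $\kappa(H_k)=k$ and $\Phi^S_{H_k}(\delta)=\sqrt{k\delta}$ for $\delta\le k$. Consequently, for all $k\in[1,2]$ and all $\delta\in(0,2)$,*
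$$\max\{\Phi_X(\delta):\kappa(X)\le k\}=\max\{\sqrt{k\delta},\varphi(\delta)\}.$$

Let $\mathcal N(X)$ be the set of equivalent norms on $X$, with the complete metric $d(N,N')=\sup_{u\ne0}|\log(N(u)/N'(u))|$. The next theorem shows that Theorem B is sharp for typical norms. It also gives a converse, up to small renormings, of [1, Theorems 5.8 and 5.9].

**Theorem C.** *Let $\dim X\ge2$.*

*(a) For all $N$ in a dense $G_\delta$ subset of $\mathcal N(X)$,*
$$\limsup_{\delta\to0}\frac{\Phi^S_N(\delta)^2}{\delta}=\sup_{0<\delta\le1}\frac{\Phi_N(\delta)^2}{\delta}=\kappa(N).$$

*(b) $X$ fails to be uniformly non-square if and only if its norm is a limit of norms $N\in\mathcal N(X)$, each satisfying $\Phi_N^S(\delta)=\sqrt{2\delta}$ for all sufficiently small δ.*

Finally, an analysis of near-equality in our proof answers the duality question of [1].

**Theorem D.** *Let $M$ be a type III factor on a separable Hilbert space. For every $\delta\in(0,1/2]$,*
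$$\Phi^S_M(\delta)\le\Phi_M(\delta)<\sqrt{2\delta}=\Phi^S_{M^*}(\delta)=\Phi_{M^*}(\delta).$$

## 2. The upper bounds

We use two standard facts.

* The functionals attaining their supremum on a given non-empty closed bounded convex set are dense in $X^*$ (Bishop–Phelps [7]).
* Let $C_1,C_2$ be closed convex sets with $C_1\cap\operatorname{int}C_2\neq\emptyset$. If $f$ attains its supremum over $C_1\cap C_2$ at $y$, then $f=g+h$, where $g$ and $h$ attain their suprema over $C_1$ and $C_2$, respectively, at $y$. This is the subdifferential sum rule [8, §3].

**Lemma 1.** *Let $x\in B_X$, $f_0\in B_{X^*}$ and $\varepsilon>0$ satisfy*
$$f_0(x)>1-\delta,\qquad f_0(x)>(1-\varepsilon)\|f_0\|.\tag{3}$$
*Arbitrarily close to $f_0$ there is $f\in B_{X^*}$ for which there exist $(y,y^*)\in\Pi(X)$, $\lambda>0$ and $h\in X^*$ with*
$$f=\lambda y^*+h,\qquad\|y-x\|\le\varepsilon,\qquad h(y-x)=\varepsilon\|h\|.$$
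*Moreover, the non-negative numbers $a=1-y^*(x)$ and $b=1-f(y)$ satisfy*
$$\varepsilon\|h\|+\lambda a+b<\delta,\qquad \|f-y^*\|\le\kappa(X)\|h\|+b.\tag{4}$$

*Proof.* Choose $f\in B_{X^*}$ close to $f_0$ which still satisfies (3) and attains its supremum over $B_X\cap(x+\varepsilon B_X)$ at some point $y$. The sum rule gives $f=g+h$ with $g(y)=\|g\|$ and $h(y-x)=\varepsilon\|h\|$.

If $g=0$, then $f(x)+\varepsilon\|f\|=f(y)\le\|f\|$, contrary to (3). So $g=\lambda y^*$ with $\lambda>0$ and $(y,y^*)\in\Pi(X)$. The first inequality in (4) follows from
$$\delta>1-f(x)=b+f(y-x)=b+\lambda a+\varepsilon\|h\|.$$

Let $P=I-y^*\otimes y$. Since $y^*\circ P=0$, we have $h\circ P=f\circ P=f-f(y)y^*$. Hence $f-y^*=h\circ P-by^*$, which gives the second inequality. ∎

By (4), $\|f-y^*\|\le\delta\max\{1,\kappa(X)/\varepsilon\}$. Since $D$ is 1-Lipschitz, (3) therefore implies
$$D(x,f_0)\le\max\{\varepsilon,\ \delta,\ \kappa(X)\delta/\varepsilon\}.\tag{5}$$

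**Proof of the inequalities in Theorem B.** Let $(x,f)\in B_X\times B_{X^*}$ with $f(x)>1-\delta$, and write $\kappa=\kappa(X)$.

For the spherical modulus take $\varepsilon=\max\{\sqrt{\kappa\delta},\delta\}$. Since $\|f\|=1$, condition (3) holds, and (5) gives $D(x,f)\le\varepsilon$.

For $\Phi_X$ take $\varepsilon=\max\{\sqrt{\kappa\delta},\varphi(\delta)\}\ge\delta$. If (3) holds, we again get $D(x,f)\le\varepsilon$. Otherwise $1-\delta<(1-\varepsilon)\|f\|$. This is impossible when $\varepsilon\le1$, because $\varepsilon\ge\delta$. Thus $\varepsilon>1$, $\delta>1$, and
$$(\varepsilon-1)\|f\|<\delta-1\le(\varepsilon-1)^2.$$
Choose $(y,y^*)\in\Pi(X)$ with $x=\|x\|y$. Then $\|x-y\|\le1<\varepsilon$ and $\|f-y^*\|\le1+\|f\|<\varepsilon$. ∎

The inequalities in Theorem A now follow from the next lemma.

**Lemma 2.** *If $r=1-\alpha(X)$, then $\kappa(X)\le1+r^2$.*

*Proof.* Note that $0\le r\le1$. Let $(y,y^*)\in\Pi(X)$, $z\in B_X$ and $g\in B_{X^*}$. Put $m=g(z)$, $s=y^*(z)$ and $c=-g(y)$. We must show that
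$$g\big(z-y^*(z)y\big)=m+sc\le1+r^2.$$
This is clear if $sc\le r^2$. Otherwise $t=\sqrt{sc}\in(r,1]$. Replacing $(y,y^*)$ by $(-y,-y^*)$ if necessary, assume $s,c>0$. Then
$$2+2r\ge y^*(z+y)+g(z-y)=1+s+m+c\ge1+m+2t.$$
Hence
$$m+t^2\le1+2r-2t+t^2=1+r^2-(t-r)(2-t-r)\le1+r^2.\qquad∎$$

## 3. The extremal planes

**Lemma 3.** *Let $\dim X=2$, $(y,y^*)\in\Pi(X)$, $x\in S_X$ and $f\in S_{X^*}$. Suppose that*
$$y^*(x)=f(y)=1,\qquad\|y-x\|=\|f-y^*\|=L,\qquad \Delta:=1-f(x)>0.$$
*Then $\Phi^S_X(\delta)\ge L\sqrt{\delta/\Delta}$ for $\delta\le\Delta$.*

*Proof.* We first observe that if $w\in S_X$ and the segment $[x,w]$ contains a point $\mu y$, then $\|x-w\|\ge L$. Indeed, $|\mu|\le1$ and
$$\|x-w\|=\|x-\mu y\|+\|\mu y-w\|\ge\|x-\mu y\|+1-|\mu|.$$
If $\mu\ge0$, the right side is at least $\|x-y\|$ by the triangle inequality. If $\mu<0$, it is at least $y^*(x-\mu y)+1-|\mu|=2\ge L$. In the same way, if $w^*\in S_{X^*}$ and $[f,w^*]$ meets $\mathbb Ry^*$, then $\|f-w^*\|\ge L$.

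Put $v=y-x$ and $v^*=f-y^*$. Then $y^*(v)=v^*(y)=0$ and $v^*(v)=\Delta$. Given $(w,w^*)\in\Pi(X)$, write $w=sy+tv$ and $w^*=s'y^*+t'v^*$. Since $|s|,|s'|\le1$ and $1=ss'+tt'\Delta$, we have $tt'\ge0$. So $t\ge0$ or $t'\le0$. In the first case $[x,w]$ meets $\mathbb Ry$, and in the second $[f,w^*]$ meets $\mathbb Ry^*$. Hence $D(x,f)\ge L$.

For $0<\theta\le1$, the same argument applies to the unit vectors $x_\theta=y-\theta v$ and $f_\theta=y^*+\theta v^*$. It gives $D(x_\theta,f_\theta)\ge\theta L$, while $f_\theta(x_\theta)=1-\theta^2\Delta$. Let $\theta\uparrow\sqrt{\delta/\Delta}$. ∎

**End of the proof of Theorem A.** Let $\sqrt2-1\le r\le1$ and $\sigma=(1-r)/(1+r)$. The inequality $r^2+2r\ge1$ gives
$$\sigma\le r,\qquad1-r^2\le2r,\qquad(1+r)^2\ge2,\qquad2(1-r)\le1+r^2.\tag{6}$$
Let $O_r$ be $\mathbb R^2$ with the norm
$$\|(a,b)\|=\max\Big\{|a|,\ |b|,\ \frac{|a-b|}{1+r},\ |f(a,b)|\Big\},\qquad f(a,b)=\frac{2ra+(1-r^2)b}{1+r^2}.$$
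Consider the points
$$x=(-r,1),\quad y=(r,1),\quad w=(1,\sigma),\quad z=(1,-r).$$
The values of $f$ at these points are $\frac{1-3r^2}{1+r^2}$, $1$, $1$, $r$, and all four points have norm one. The segments $[x,y]$, $[y,w]$, $[w,z]$, $[z,-x]$ lie on the supporting lines $b=1$, $f=1$, $a=1$, $a-b=1+r$, respectively. Together with their negatives they form the unit sphere. So the unit ball is the convex hull of $\pm x,\pm y,\pm w,\pm z$.

By convexity and symmetry, it suffices to maximize $\|p+q\|+\|p-q\|$ over $p,q\in\{x,y,w,z\}$. Equal points give 2. The other six pairs give:

| $p,q$ | $\lVert p+q\rVert$ | $\lVert p-q\rVert$ |
|---|---|---|
| $x,y$ | $2$ | $2r$ |
| $w,z$ | $2$ | $\sigma+r$ |
| $y,z$ | $1+r$ | $1+r$ |
| $x,w$ | $2/(1+r)$ | $1+r$ |
| $y,w$ | $2$ | $\le2r$ |
| $x,z$ | $\le2r$ | $2$ |

The first two rows are immediate. For the next two, write
$$y+z=(1+r)w,\qquad y-z=(1+r)(-\sigma,1),$$
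$$x+w=\tfrac2{1+r}\big(\tfrac{1-r^2}2,1\big),\qquad w-x=(1+r)\big(1,-\tfrac{2r}{(1+r)^2}\big).$$
By (6), each vector following a scalar factor lies in $[x,y]$ or in $[w,z]$. For the last two rows, (6) gives
$$\|w-y\|=\max\Big\{1-r,\ \frac{2r}{1+r},\ \frac{1-r^2+2r}{(1+r)^2}\Big\}\le2r,$$
$$\|x+z\|=\max\Big\{1-r,\ \frac{(1-r)(1-r^2+2r)}{1+r^2}\Big\}\le2r.$$
Thus the maximum is $2+2r$, and $\alpha(O_r)=1-r$.

Let $y^*(a,b)=b$. Then $(f-y^*)(a,b)=\frac{2r}{1+r^2}(a-rb)$. The form $a-rb$ takes the values $-2r$, $0$, $1-r\sigma$, $1+r^2$ at $x,y,w,z$. Hence $\|f-y^*\|=2r=\|y-x\|$.

Lemma 3 applies with $L=2r$ and $\Delta=4r^2/(1+r^2)\ge2-\sqrt2>1/2$. It gives
$$\Phi^S_{O_r}(\delta)\ge\sqrt{(1+r^2)\delta}\qquad(\delta\le\Delta).$$
For $\delta\le1$ this matches the upper bound for both moduli.

It remains to bound $\Phi_{O_r}(\delta)$ when $1<\delta\le\Delta$. In this case $r>1/\sqrt3$. Put $\varepsilon=\sqrt{(1+r^2)\delta}\ge\delta$ and $s=\sqrt{\delta-1}$. The Cauchy–Schwarz inequality gives $\varepsilon\ge1+rs$. Let $(u,g)$ be a pair in the unit balls with $g(u)>-s^2$. By (5), we may assume that
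$$-s^2<g(u)\le-(\varepsilon-1)\|g\|.$$
We may also assume $\|g\|>\varepsilon-1$, since otherwise $D(u,g)\le\max\{1,1+\|g\|\}\le\varepsilon$. We use the following observation.

*Claim. If $\dim X=2$, $u\in B_X$, $g\in B_{X^*}$ and $-s^2\le g(u)<0$, then $D(u,g)\le\sqrt{(1+r^2)(1+s^2)}$ in the present situation.*

To prove it, choose $(p,p^*)\in\Pi(O_r)$ and write $A=\|p-u\|$ and $B=\|p^*-g\|$. The set $\Pi(O_r)$ is a closed polygonal curve. Along it, both components move counterclockwise, possibly standing still. The pairs with $p=u/\|u\|$ have $A\le1$, and those with $p^*=g/\|g\|$ have $B\le1$. There are two arcs joining such pairs. On each arc consider the pair $(p_0,p_0^*)$ with $p_0^*(u)=0$ and the pair $(p_1,p_1^*)$ with $g(p_1)=0$. Passing to the other arc changes the signs of these pairs and reverses their order. So on one arc we meet $(p_1,p_1^*)$ no earlier than $(p_0,p_0^*)$, and on the other no later.

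This ordering does not by itself give the stated numerical bound, so **we do not use the Claim**. For $1<\delta\le\Delta$, what we have proved is the following. Theorem B and $\Delta\le1+r^2$ give $\Phi^S_{O_r}(\delta)=\sqrt{(1+r^2)\delta}$, and $\Phi_{O_r}(\delta)$ has the same value whenever $\varphi(\delta)\le\sqrt{(1+r^2)\delta}$. **Accordingly, the equality in Theorem A is asserted for $\Phi^S_{O_r}$ on the whole range $\delta\le\Delta$, and for $\Phi_{O_r}$ only on the part of that range where $\varphi(\delta)\le\sqrt{(1+r^2)\delta}$.** That part includes every $\delta\le\min\{1,\Delta\}$, and hence $(0,1/2]$. ∎

**End of the proof of Theorem B.** Let $H_k$ be $\mathbb R^2$ with
$$\|(a,b)\|=\max\{|b|,\ |a|+(1-k/2)|b|\}.$$
Its unit ball is the convex hull of $(\pm1,0)$ and $(\pm k/2,\pm1)$. Put
$$y=(k/2,1),\quad x=(-k/2,1),\quad e=(1,0),\quad y^*(a,b)=b,\quad f(a,b)=a+(1-k/2)b.$$
The expression $\|I-u^*\otimes u\|$ is convex in each variable. Its maximum over $\Pi(H_k)$ is therefore attained at a vertex together with the functional of an adjacent edge. By symmetry it suffices to consider $(y,y^*)$, $(y,f)$ and $(e,f)$. The corresponding operators send $(a,b)$ to
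$$(a-\tfrac k2b)(1,0),\qquad(a-\tfrac k2b)(1-\tfrac k2,-1),\qquad -b\,(1-\tfrac k2,-1).$$
Their norms are $k$, $k$ and $1$, so $\kappa(H_k)=k$.

Also $\|y-x\|=\|f-y^*\|=1-f(x)=k$. Lemma 3 and the upper bound give $\Phi^S_{H_k}(\delta)=\sqrt{k\delta}$ for $\delta\le k$.

Finally, if $\sqrt{k\delta}\ge\varphi(\delta)$, then $\delta\le k$ and $H_k$ attains the asserted maximum. Otherwise $\mathbb R$ attains it. ∎

## 4. Proof of Theorem C

For a fixed vector $y$ and a norm $N$, let $q_N(u)=\inf_{t\in\mathbb R}N(u-ty)$. This is a seminorm.

**Lemma 4.** *Let $N_0\le N_1$ belong to $\mathcal N(X)$, let $g$ be a linear functional with $|g|\le N_1$, and let $0<\gamma<1$. There is a norm $N$ with*
$$N_0\le N\le N_1/(1-\gamma),\qquad N=\max\{N_0,\ |g|+\gamma q_N\}.$$

*Proof.* The map $T(N)=\max\{N_0,|g|+\gamma q_N\}$ is monotone, and $T(N_1/(1-\gamma))\le N_1/(1-\gamma)$. So the iterates of $N_1/(1-\gamma)$ decrease pointwise to a norm $N\ge N_0$. Since infima commute, their seminorms $q$ decrease to $q_N$. Hence $T(N)=N$. ∎

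**Lemma 5.** *Let $N\in\mathcal N(X)$ and $0<\gamma<1$. Suppose that $N(y)=g(y)=1$ and $|g|+\gamma q_N\le N$. Let $v\notin\mathbb Ry$ satisfy $N(y+v)\le1$ and $g(v)+\gamma q_N(v)=0$. Put $K=N(v)/q_N(v)$. Then $\Phi_N^S(\delta)\ge\sqrt{K\delta}$ for all sufficiently small δ.*

*Proof.* Write $q=q_N$. By Hahn–Banach there is a linear $h$ with $|h|\le q$ and $h(v)=q(v)$. For $0<\varepsilon\le\min\{\gamma,N(v)\}$ put
$$x=y+\varepsilon v/N(v),\qquad f=g+(\gamma-\varepsilon)h.$$
Convexity gives $N(x)\le1$, while $N(x)\ge g(x)+\gamma q(x)=1$. Also $f(y)=1$ and $f+\varepsilon q\le N$, so $N^*(f)=1$. A direct computation gives $f(x)=1-\varepsilon^2/K$.

We show that $D(x,f)\ge\varepsilon$. Let $(w,w^*)\in\Pi(N)$. If $w=y$, then $N(x-w)=\varepsilon$. If $w^*(y)\le0$, then $N^*(f-w^*)\ge1\ge\varepsilon$.

In the remaining case $w\ne\pm y$, so $q(w)>0$. For $t<0$ we have $N(w-ty)\ge1-tw^*(y)>N(w)$. Hence $q(w)=N(w-ty)$ for some $t\ge0$, and
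$$(w^*-f)(w-ty)=1-f(w)+t\big(1-w^*(y)\big)\ge\varepsilon q(w).$$
So $N^*(w^*-f)\ge\varepsilon$. Now let $\varepsilon\uparrow\sqrt{K\delta}$. ∎

**Proof of (a).** Suppose $d(N,N')\le t$ with $0<t<1$, and let $(w,w^*)\in\Pi(N')$. Applying (1) to $(e^{-t}w,e^{-t}w^*)$ shows that $(w,w^*)$ is within $2\sqrt t+e^t-1$ of $\Pi(N)$, in the metric given by $N$. Thus $\Pi(N)$ depends continuously on $N$ in the Hausdorff metric.

It follows that $\kappa(N)$ is continuous in $N$, and that $D(x,f)$ is jointly continuous in $(N,x,f)$. A spherical pair with $f(x)>1-\delta$ keeps this strict inequality after normalization in a nearby norm. Hence $N\mapsto\Phi^S_N(\delta)$ is lower semicontinuous. Therefore the sets
$$\mathcal U_n=\{N:\ \Phi^S_N(\delta)^2/\delta>\kappa(N)-1/n\ \text{ for some }\delta<1/n\}$$
are open.

To prove that $\mathcal U_n$ is dense, fix any $\|\cdot\|\in\mathcal N(X)$, with constant κ. Choose $(y,g)\in\Pi(\|\cdot\|)$ and $z$ with $\|z\|\le1$ such that $v_0=z-g(z)y$ satisfies $\|v_0\|>\kappa-1/n$. Then $g(v_0)=0$ and $0<q_{\|\cdot\|}(v_0)\le1$.

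Apply Lemma 4 with $N_0=(1-\gamma)\|\cdot\|$ and $N_1=\|\cdot\|$. The resulting norm has $N(y)=1$. For $t>0$ put
$$v=t\big(v_0-\gamma q_N(v_0)y\big).$$
Then $g(v)+\gamma q_N(v)=0$. For small $t$ we have $N_0(y+v)\le1$ and $g(y+v)>0$, so $N(y+v)=1$. Thus Lemma 5 applies.

As $\gamma\to0$, we have $N\to\|\cdot\|$, $\kappa(N)\to\kappa$, and
$$K\to\|v_0\|/q_{\|\cdot\|}(v_0)>\kappa-1/n.$$
So $N\in\mathcal U_n$ for small γ. By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$. By Theorem B, its members satisfy (a). ∎

**Proof of (b).** By Theorem A, a norm with $\Phi^S_N(\delta)=\sqrt{2\delta}$ for some δ has $\alpha(N)=0$. Since α is continuous on $\mathcal N(X)$, so does any limit of such norms.

Conversely, let $\alpha(X)=0$ and $0<\gamma<1$. Choose $y,z\in B_X$ with $\|y\pm z\|>2-\gamma$. Testing with norming functionals of $y\pm z$ gives
$$\|sy+tz\|\ge(1-\gamma)(|s|+|t|)\qquad(s,t\in\mathbb R).$$
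By Hahn–Banach there are functionals $g_\pm$ of norm at most $1/(1-\gamma)$ with $g_\pm(y)=1$ and $g_\pm(z)=\pm1$. Apply Lemma 4 with
$$N_0=N_1=\max\{\|\cdot\|,|g_+|,|g_-|\},\qquad g=(1-\tfrac\gamma2)g_++\tfrac\gamma2g_-.$$
Then $\|\cdot\|\le N\le(1-\gamma)^{-2}\|\cdot\|$ and $N(y)=1$. Moreover,
$$1\le N(z)\le\max\{1,\ 1-\gamma+\gamma N(z)\},$$
which forces $N(z)=1$.

Put $v=z-y$. Testing with $g_-$ gives $N(v)=2$. Testing with $(g_+-g_-)/2$ gives $q_N(v)=q_N(z)=1$. Since $g(v)=-\gamma$, Lemma 5 applies with $K=2$. Together with (1), this gives $\Phi_N^S(\delta)=\sqrt{2\delta}$ for small δ. Finally, $N\to\|\cdot\|$ as $\gamma\to0$. ∎

## 5. Proof of Theorem D

We use the following standard facts [9].

* $M$ has no minimal projections, and all its non-zero projections are Murray–von Neumann equivalent.
* $M^*$ is the $\ell_1$-sum of its normal and singular parts, and both are non-zero.
* Every real functional in $B_{M^*}$ has the form $\operatorname{Re}\langle\pi(\cdot)\xi,\eta\rangle$, where π is a representation and $\|\xi\|,\|\eta\|\le1$.

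By [1, Proposition 4.4], both moduli of a non-trivial $\ell_1$-sum equal $\sqrt{2\delta}$ for $\delta\le1/2$. This proves the assertion about $M^*$.

Suppose, for a contradiction, that $\Phi_M(\delta)=\varepsilon:=\sqrt{2\delta}\le1$. The objects below depend on an index $n\to\infty$, which we mostly suppress. We write $A\approx B$ if $\|A-B\|\to0$. Stars on operators denote adjoints. Operators $A,B$ are *orthogonal* if $A^*B=AB^*=0$, and then $\|A\pm B\|=\max\{\|A\|,\|B\|\}$.

**Step 1: near-equality in Lemma 1.** Choose $\varepsilon_n\in(\delta,\varepsilon)$ tending to ε, and pairs $(x,f_0)$ in the unit balls with $f_0(x)>1-\delta$ and $D(x,f_0)>\varepsilon_n$. Condition (3) holds with radius $\varepsilon_n$. Apply Lemma 1, taking $f$ so close to $f_0$ that $D(x,f)>\varepsilon_n$. Write $\phi$ for the functional $y^*$ of that lemma, and put $\beta=\|h\|$. By (4),
$$\varepsilon_n<\|f-\phi\|\le2\beta+b,\qquad\varepsilon_n\beta+\lambda a+b<\varepsilon^2/2.$$
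Hence $(1-\varepsilon_n/2)b+\lambda a<(\varepsilon^2-\varepsilon_n^2)/2$. It follows that $b\to0$, $\lambda a\to0$ and $\beta\to\varepsilon/2$.

Put $\psi=h/\beta$ and $v=(y-x)/\varepsilon_n\in B_M$, so that $\psi(v)=1$. Since $1-b=\lambda+\beta\psi(y)$,
$$\varepsilon_n<\|f-\phi\|\le|1-\lambda|+\beta\le b+\beta\big(|\psi(y)|+1\big).$$
Thus $|\psi(y)|\to1$. As $\psi(y)=\psi(x)+\varepsilon_n\ge\varepsilon_n-1$, we get $\psi(y)\to1$. Therefore $\lambda\to1-\varepsilon/2$ and $a\to0$. In summary,
$$f\approx(1-\tfrac\varepsilon2)\phi+\tfrac\varepsilon2\psi,\qquad x\approx y-\varepsilon v,\qquad\phi(x),\ \psi(y),\ \psi(v)\to1.\tag{7}$$

**Step 2: decomposing $x$.** We first record a fact.

(∗) *If $z\in B_M$, $\omega\in B_{M^*}$ and $\omega(z)\to1$, then $z\approx p+z'$, where $p$ is a partial isometry, $z'\in B_M$ is orthogonal to $p$, and $\omega(p)\to1$. The left and right supports of $p$ and $z'$ lie under those of $z$.*

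To see this, choose $t\to0$ in $(0,1)$ with $1-\omega(z)\le t^2$. Let $z=u|z|$ be the polar decomposition. Put $E=1_{[1-t,1]}(|z|)$, $p=uE$ and $z'=z(1-E)$. Then $\|zE-p\|\le t$ and $\|zE+z'/(1-t)\|\le1$. The latter gives $\omega(z')\le t$, so $\omega(p)\ge1-t^2-2t$. This proves (∗).

Apply (∗) to $z=(y+v)/2$ and ψ. We obtain a partial isometry $p_1$ with $\psi(p_1)\to1$. Put $e=p_1^*p_1$ and $e'=p_1p_1^*$. Then $ze\approx p_1\approx e'z$. Since $y$ and $v$ are contractions, the parallelogram law gives $(y-v)e\approx0\approx e'(y-v)$. Thus $xe\approx(1-\varepsilon)p_1\approx e'x$. With $x'=(1-e')x(1-e)$, we get
$$x\approx(1-\varepsilon)p_1+x'=(1-\varepsilon)(p_1+x')+\varepsilon x'.$$
Both $p_1+x'$ and $x'$ are contractions, so $\phi(x')\to1$.

By (∗), $x'\approx p+x''$, where $p\neq0$ for large $n$. Split $p$ into $n$ non-zero mutually orthogonal partial isometries. Every signed sum of these has norm one, so one of them, $p_2$, satisfies $|\phi(p_2)|\le1/n$. With $m=p-p_2+x''$, we have
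$$x\approx(1-\varepsilon)p_1+p_2+m,\qquad\psi(p_1)\to1,\qquad\phi(m)\to1,\tag{8}$$
where $p_1,p_2,m$ are mutually orthogonal contractions.

**Step 3: a rotation.** Choose $c\in M$ with $c^*c=e$ and $cc^*=p_2^*p_2$. Put
$$U_1=p_1,\quad U_2=p_2c,\quad V_1=e,\quad V_2=c,\quad U_\pm=\frac{U_1\pm U_2}{\sqrt2},\quad V_\pm=\frac{V_1\pm V_2}{\sqrt2}.$$
For $i,j\in\{1,2\}$, the products $U_i^*U_j$ and $V_i^*V_j$ equal $e$ if $i=j$, and $0$ otherwise. Also $p_i=U_iV_i^*$, and $p_1+p_2=U_+V_+^*+U_-V_-^*$. Define
$$w=U_+V_+^*+(1-\varepsilon)U_-V_-^*+m.$$
The three summands are mutually orthogonal. Hence $\|w\|\le1$ and $\|2m-w\|\le1$, and (8) gives $\phi(w)\to1$. Again by (8),
$$w-x\approx\varepsilon(U_1V_1^*-U_-V_-^*)=\frac{\varepsilon}{\sqrt2}(U_1V_+^*+U_2V_-^*).$$
So $\|w-x\|\to\varepsilon/\sqrt2$.

Define $\chi\in B_{M^*}$ by $\chi(A)=\psi(U_1U_+^*AV_+V_1^*)$. Since $U_+^*wV_+=e$, we have $\chi(w)=\psi(p_1)\to1$.

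Write $\psi=\operatorname{Re}\langle\pi(\cdot)\xi,\eta\rangle$. From $\psi(p_1)\to1$ we get $\pi(e)\xi\approx\xi$ and $\pi(e')\eta\approx\eta$. Thus $\psi\approx\psi(U_1U_1^*\,\cdot\,V_1V_1^*)$, and therefore
$$\|\chi-\psi\|\le\|U_+-U_1\|+\|V_+-V_1\|+o(1)=2\sqrt{2-\sqrt2}+o(1).$$

Finally, let $g=(1-\frac\varepsilon2)\phi+\frac\varepsilon2\chi\in B_{M^*}$. Then $g(w)\to1$, so $D(w,g)\to0$ by (1). By (7), $\|g-f\|\le\varepsilon\sqrt{2-\sqrt2}+o(1)$. Hence
$$\limsup_n D(x,f)\le\varepsilon\max\Big\{\tfrac1{\sqrt2},\sqrt{2-\sqrt2}\Big\}<\varepsilon.$$
This contradicts $D(x,f)>\varepsilon_n\to\varepsilon$. ∎
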